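\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title{Local axioms that characterize normal queer crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a finite list of local axioms that characterizes normal crystals for the quantum queer superalgebra $U_q(\mathfrak q(n))$, for every $n$. To the axioms of Stembridge and of Assaf and Oguz we add relations of bounded length among the odd operator and the first three even operators. As a consequence, a queer crystal that is normal for $\mathfrak{gl}(n)$ is normal if and only if its restriction to $\mathfrak q(4)$ is normal. Finally, we show that $\mathfrak q(4)$ cannot be replaced by $\mathfrak q(3)$, and that a relation with eight odd edges, the most that we use, cannot be avoided.
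\end{abstract}

\maketitle

\section{Introduction}

The crystal bases of Kashiwara \cite{Kas91} replace a representation of a quantum group by a colored directed graph. The graphs that arise in this way are called \emph{normal}. In finite type, normality can be tested two colors at a time \cite{KMN92}, and in simply laced types Stembridge \cite{Ste03} reduced it to a short list of local axioms. For the general linear Lie algebra, checking these axioms on a set of combinatorial objects proves that its generating polynomial is Schur positive.

Grantcharov, Jung, Kang, Kashiwara, and Kim \cite{GJKKK14,GJKKK15} built the corresponding theory for the queer Lie superalgebra $\mathfrak q(n)$. A queer crystal has one odd operator $f_0$ in addition to the even operators $f_1,\ldots,f_{n-1}$, and the characters of connected normal queer crystals are the Schur $P$-polynomials. Such crystals have been constructed on shifted tableaux by Assaf and Oguz \cite{AO20} and by Hiroshima \cite{Hir}, and on factorized involution words by Marberg \cite{Mar}.

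Assaf and Oguz \cite{AO20} extended Stembridge's list by axioms for $f_0$. They proved that their axioms hold in every normal queer crystal and are sufficient in degree $3$. The conjecture \cite{AO18} that they are always sufficient was disproved by Gillespie, Hawkes, Poh, and Schilling \cite{GHPS20}, who also gave the strongest characterization known to us. It says that a connected queer crystal is normal if it satisfies the local axioms and certain connectivity axioms, and if a graph formed by all of its type $A$ components is isomorphic to the corresponding graph for some normal queer crystal. The last hypothesis is global, and it requires a normal crystal for comparison. The problem of finding a local characterization, posed in \cite{AO20}, was raised again by Assaf \cite{Ass21}. Gillespie and Levinson \cite{GL19} solved the analogous problem for a different structure on shifted tableaux, whose characters are Schur $Q$-polynomials.

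In this paper, we solve the problem for queer crystals. We add two axioms to those of Assaf and Oguz, one in the colors $0,1,2$ and one in the colors $0,1,2,3$, and prove in Theorem~\ref{thm:main} that the resulting list characterizes normal queer crystals in all dimensions and degrees. The new axioms concern walks whose length is bounded by an absolute constant. Their main content is that certain triangles, squares, pentagons, and octagons of type $A$ components close up. It follows that a queer crystal satisfying Stembridge's axioms is normal as soon as its restriction to $\mathfrak q(4)$ is normal. In Theorem~\ref{thm:sharp} we show that, for every $n\geq4$, the restriction to $\mathfrak q(3)$ does not suffice, and neither do relations with fewer than eight odd edges.

Our approach owes two ideas to \cite{GHPS20}: to study the graph of type $A$ components, and to push odd edges along commuting squares until they lie near a lowest weight. We also use their formulas for odd operators on highest weight words. The observation on which our proof rests is that every odd edge can also be moved to an \emph{extremal} vertex. Its class is then indexed by two rows of a partition, so any two classes are visible together in a single $\mathfrak{gl}(4)$ component. This allows an induction from the highest weight down, in the manner of \cite{Ste03}.

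In \S\ref{sec:review}, we recall queer crystals and the known local axioms. In \S\ref{sec:blocks}, we define operators on type $A$ components and state the new axioms and the main theorem. In \S\ref{sec:verify}, we check that normal queer crystals satisfy the axioms. In \S\ref{sec:local}, we prove the converse and show that the result is sharp.

\section{Crystals for the quantum queer superalgebra}
\label{sec:review}

This section collects the results that we use. In \S\ref{sec:A}, we fix conventions for type $A$ crystals, for which \cite{BS17} is a general reference. In \S\ref{sec:Q}, we recall normal queer crystals, and in \S\ref{sec:regular}, the axioms of Assaf and Oguz.

\subsection{Crystals on words}
\label{sec:A}

Fix $n\geq2$, let $\e_1,\ldots,\e_n$ be the standard basis of $\mathbb Z^n$, and put $\alpha_i=\e_i-\e_{i+1}$. Partitions are padded with zeros. We write $\sort(\beta)$ for the weakly decreasing rearrangement of $\beta$.

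A \emph{crystal of dimension $n$} is a finite set $\B$ with maps $\wt:\B\to\mathbb Z_{\geq0}^n$ and $e_i,f_i:\B\to\B\sqcup\{0\}$ for $1\leq i<n$. We require that $e_iy=x$ if and only if $f_ix=y$, in which case $\wt(x)=\wt(y)+\alpha_i$ and we draw an $i$-edge $x\to y$. We also require $\ph_i(x)-\eps_i(x)=\wt(x)_i-\wt(x)_{i+1}$, where $\eps_i(x)$ and $\ph_i(x)$ are the distances from $x$ to the start and to the end of its $i$-string. The involution $S_i$ reverses each $i$-string. All operators send $0$ to $0$.

Words of a given length in $\{1,\ldots,n\}$ form a crystal. Pair letters $i+1$ with later letters $i$ as parentheses. Then $f_i$ changes the last unpaired $i$ to $i+1$, and $e_i$ changes the first unpaired $i+1$ to $i$. On a concatenation,
\begin{equation}
f_i(uv)=\begin{cases}u\,f_i(v)&\text{if }\ph_i(v)>\eps_i(u),\\ f_i(u)\,v&\text{otherwise.}\end{cases}
\label{e:tensor}
\end{equation}
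This is the order of tensor factors in \cite{GHPS20}, opposite to that in \cite{AO20}. Each connected component is isomorphic to the crystal $\B(\mu)$ of semistandard Young tableaux of some shape $\mu$, a tableau being identified with its column reading word. By \cite{Ste03}, a crystal satisfies Stembridge's axioms if and only if each of its components is isomorphic to some $\B(\mu)$. We call these components \emph{blocks}, and we call $\mu$ the \emph{shape} of the block. A block has a unique \emph{top}, killed by every $e_i$, and a unique \emph{bottom}, killed by every $f_i$.

The shape of a block dominates $\sort(\wt(x))$ for each of its vertices $x$, and $x$ is \emph{extremal} if equality holds. There is one extremal vertex for each rearrangement $\beta$ of the shape, namely the \emph{key} tableau in which each letter $j$ occupies the first $\beta_j$ columns. It starts its $i$-string if $\beta_i\geq\beta_{i+1}$. The extremal vertices form the orbit of the top under the $S_i$.

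\subsection{Queer crystals}
\label{sec:Q}

\begin{definition}
A \emph{queer crystal} is a crystal $\B$ with further maps $e_0,f_0:\B\to\B\sqcup\{0\}$ such that
\begin{enumerate}
\item $e_0y=x$ if and only if $f_0x=y$, in which case $\wt(x)=\wt(y)+\alpha_1$;
\item for $i\geq3$, the maps $e_0,f_0$ commute with $e_i,f_i$ and, where nonzero, preserve $\eps_i$ and $\ph_i$.
\end{enumerate}
For $2\leq k\leq n$, the \emph{restriction} $\B|_k$ is the queer crystal of dimension $k$ obtained by keeping the colors $0,\ldots,k-1$ and the first $k$ coordinates of the weight.
\end{definition}

On a word, look at the first letter that lies in $\{1,2\}$. If it is $1$, then $f_0$ changes it to $2$. If it is $2$, then $e_0$ changes it to $1$. In all other cases the result is $0$. A queer crystal is \emph{normal} if each of its connected components is isomorphic to a component of a queer crystal of words. Restrictions of normal queer crystals are normal, as one sees by deleting the letters larger than $k$.

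Put $\sigma_i=S_2\cdots S_iS_1\cdots S_{i-1}$, and define $e_{\bar\imath}=\sigma_i^{-1}e_0\sigma_i$ and $f_{\bar\imath}=\sigma_i^{-1}f_0\sigma_i$ for $1\leq i<n$. A \emph{queer highest weight} is a vertex killed by all $e_i$ and $e_{\bar\imath}$. These operators add $\alpha_i$ to the weight, so they lead from any vertex to a queer highest weight.

\begin{theorem}[\cite{GJKKK14,GJKKK15}]
A connected normal queer crystal has a unique queer highest weight, whose weight $\gamma$ is a strict partition. For each strict partition $\gamma$ with at most $n$ parts there is exactly one such crystal $\Q(\gamma)$ up to isomorphism, and its character is $P_\gamma(x_1,\ldots,x_n)$.
\label{thm:GJKKK}
\end{theorem}

The \emph{initial $k$-sequence} of a word consists of its first $k$, the first $k-1$ after that, and so on down to a $1$. Two initial sequences that share a position coincide from there on.

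\begin{proposition}[{\cite[Proposition 2.9 and Theorem 2.12]{GHPS20}}]
Let the word $h$ be the top of a block.
\begin{enumerate}
\item We have $e_{\bar\imath}h\neq0$ if and only if $h$ contains $i+1$ and its initial $i$- and $(i+1)$-sequences share a position.
\item Suppose $h$ contains $i$ and $e_{\bar\imath}h=0$. Let $q_i<\cdots<q_1$ be the positions of the initial $i$-sequence. Let $r_1=q_1$, let $r_j$ be the position of the last $j$ before $r_{j-1}$, and let $k\leq i$ be maximal with $q_k=r_k$. Then $f_{\bar\imath}h$ is obtained by putting $j-1$ in position $q_j$ for $k<j\leq i$, and $j+1$ in position $r_j$ for $k\leq j\leq i$.
\end{enumerate}
\label{prop:GHPS}
\end{proposition}

For example, for $h=323211$ and $i=3$ we have $(q_3,q_2,q_1)=(1,2,5)$ and $(r_3,r_2,r_1)=(3,4,5)$, so $f_{\bar3}h=214321$.

\subsection{Queer regular crystals}
\label{sec:regular}

We use the following consequences of axioms (B0)--(B6) of Assaf and Oguz \cite{AO20}. Here and below, an axiom that involves a color $i\geq n$ is omitted.

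\begin{definition}
A queer crystal is \emph{queer regular} if the following hold:
\begin{itemize}
\item[(Q0)] the edges of nonzero color satisfy Stembridge's axioms;
\item[(Q1)] if $\wt(x)_1+\wt(x)_2>0$, then exactly one of $e_0x$ and $f_0x$ is nonzero;
\item[(Q2)] if $e_0y=x\neq0$, then either $\ph_1(y)=0$ and $e_1y=x$, or $\eps_1(x)=\eps_1(y)$ and $e_0e_1y=e_1x$;
\item[(Q3)] if $e_0y=x\neq0$, then $\ph_2(x)=\max(\ph_2(y)-1,0)$, and $f_0f_2x=f_2y$ whenever $f_2x\neq0$.
\end{itemize}
\end{definition}

Normal queer crystals are queer regular \cite{AO20}; see also \cite[Lemmas 2.5 and 2.6]{GHPS20}. The blocks of a queer regular crystal are those obtained by deleting its $0$-edges. The next lemma is from \cite{AO20}, and we recall the argument.

\begin{lemma}
In a queer regular crystal, a component for the colors $0,1$ on which $\wt_1+\wt_2>0$ consists of a $1$-string $a_0\to\cdots\to a_k$ with $k\geq1$ and a $1$-string $b_0\to\cdots\to b_{k-2}$, which is empty if $k=1$. Its $0$-edges are $a_j\to b_j$ for $j\leq k-2$ and $a_{k-1}\to a_k$.
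\label{lem:ladder}
\end{lemma}

\begin{proof}
By (Q2), a $0$-edge either doubles the last edge of a $1$-string, or preserves $\eps_1$ and leads to a $1$-string that is shorter by two. Let $a_0\to\cdots\to a_k$ be a longest $1$-string in the component. By (Q1), $e_0a_k=a_{k-1}$ and $f_0a_j\neq0$ for $j<k$. If $k\geq2$, then $f_0a_{k-2}$ is the end of a string $b_0\to\cdots\to b_{k-2}$, and (Q2) gives $e_0b_j=a_j$ for all $j$. By (Q1), there are no other edges.
\end{proof}

\section{Local axioms for queer crystals}
\label{sec:blocks}

In \S\ref{sec:slide}, we show that the action of $e_0$ on a block of a queer regular crystal is determined by its values at no more than $\binom n2$ vertices. In \S\ref{sec:operators}, we use these vertices to define operators on blocks. In \S\ref{sec:axioms}, we state our axioms in terms of these operators.

\subsection{Sliding odd edges}
\label{sec:slide}

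\begin{definition}
A \emph{slide} is an edge $t\to f_it$ with $i\geq1$, subject to $\ph_2(t)\geq2$ if $i=2$. An \emph{anchor} is a vertex at which no slide begins.
\end{definition}

\begin{lemma}
Let $t\to t'$ be a slide of color $i$ in a queer regular crystal. Then $e_0t=e_ie_0t'$, unless $e_0t'=t$, in which case $e_0t=0$. In particular, if $e_0t\neq0$, then $e_0t'$ is nonzero and lies in the same block as $e_0t$.
\label{lem:slide}
\end{lemma}

\begin{proof}
By weights, the exception can only occur for $i=1$. That case follows from Lemma~\ref{lem:ladder}, and for $i\geq3$ the operators commute. Let $i=2$. If $s=e_0t\neq0$, then (Q3) gives $f_2s\neq0$ and $f_0f_2s=t'$, as required. If $e_0t=0$, then $y=f_0t\neq0$ because $\wt(t)_2>0$. Now (Q3) gives $f_0t'=f_2y\neq0$, so $e_0t'=0$.
\end{proof}

\begin{lemma}
Let $X$ be a block of shape $\mu$.
\begin{enumerate}
\item All maximal sequences of slides from a given vertex end at the same anchor.
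\item For $1\leq b<d\leq n$, there is a unique anchor $t_{bd}\in X$ such that $\wt(t_{bd})-\e_1-\e_2$ is the weakly increasing rearrangement of $\mu-\e_b-\e_d$. Every anchor of $X$ has this form.
\item Every extremal vertex whose weight begins with $(\mu_b,\mu_d)$ or $(\mu_d,\mu_b)$ slides to $t_{bd}$.
\item A vertex $s\in X$ with $\ph_1(s)\leq2$ and $\ph_i(s)=0$ for $i\geq2$ is determined by its weight, and it is at most $2(n-1)$ edges from the bottom of $X$.
\end{enumerate}
\label{lem:anchor}
\end{lemma}

\begin{proof}
Identify $X$ with $\B(\mu)$, and let $c$ be the word $n(n-1)\cdots3$. Then $\ph_i(c)=0$ for all $i$, while $\eps_i(c)$ is $1$ for $i=2$ and $0$ otherwise. By \eqref{e:tensor}, $f_i(ct)=c\,f_i(t)$ if $t\to f_it$ is a slide, and $f_i(ct)=0$ otherwise. So $t$ slides to the anchor $t^*$ for which $ct^*$ is the bottom of the block of $ct$. This proves (1). By the Pieri rule, the blocks in the set of concatenations $\B(1^{n-2})\B(\mu)$ have distinct shapes, all of the form $\mu+(1^n)-\e_b-\e_d$. Hence (2) and (3) follow once we show that $cK$ is extremal for every key $K$.

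Let $C_1,C_2,\ldots$ be the columns of $K$, followed by empty columns, and put $C_0=c$. For $j\geq1$, take the letters $\geq3$ of $C_{j-1}$ followed by the letters $\leq2$ of $C_j$. These are disjoint, strictly decreasing subwords of $cK$, and they are the columns of the key of weight $\wt(cK)$. By Greene's theorem \cite{Gre74}, the shape of the block of $cK$ is dominated by $\sort(\wt(cK))$. Therefore $cK$ is extremal.

For (4), let $c'=n(n-1)\cdots2$. The hypothesis says that $c'c's$ is the bottom of a block of $\B(2^{n-1})\B(\mu)$. As $s_{(2^{n-1})}=(x_1\cdots x_n)^2h_2(x_1^{-1},\ldots,x_n^{-1})$, the Pieri rule shows that these blocks have distinct shapes, each obtained by removing two cells from $\mu+(2^n)$. Thus $s$ is determined by its weight. That weight exceeds the weight of the bottom of $X$ by $2\e_1-\e_p-\e_q$ for some $p,q$, which is a sum of at most $2(n-1)$ simple roots.
\end{proof}

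In small dimensions the anchors have simple formulas. Let $\dot e_iy=e_iy$ if this is nonzero, and $\dot e_iy=y$ otherwise.

\begin{lemma}
Let $x$ be the bottom of a block. Then
\begin{align*}
t_{12}&=\dot e_2\dot e_1x,&t_{13}&=\dot e_2x,&t_{23}&=x&&\text{if }n=3,\\
t_{12}&=\dot e_2\dot e_3\dot e_1\dot e_2x,&t_{23}&=\dot e_2\dot e_1x,&t_{34}&=x&&\text{if }n=4.
\end{align*}
\label{lem:explicit}
\end{lemma}

\begin{proof}
Realize $x$ as a concatenation of columns $n(n-1)\cdots j$, which may be taken in any order. For $n=4$, the operator $\dot e_2\dot e_3\dot e_1\dot e_2$ changes only a suitably chosen prefix, as follows:
\[
\begin{array}{ll@{\qquad}ll}
43\mapsto21&\text{if }\mu_2>\mu_3,&432\,4\mapsto421\,3&\text{if }\mu_1>\mu_2=\mu_3>\mu_4,\\
4\mapsto2&\text{if }\mu_1>\mu_2=\mu_4,&432\mapsto421&\text{if }\mu_1=\mu_3>\mu_4,
\end{array}
\]
and it fixes $x$ if $\mu_1=\mu_4$. Similarly, for $n=3,4$, when $e_2e_1x\neq0$ it replaces the $3$ of a leading column $n\cdots2$ by a $1$, giving a column that ends in $21$. When $e_2x\neq0$ it replaces the $3$ of a leading column $n\cdots3$ by a $2$. The remaining columns have $\ph_i=0$ for all $i$. So in each case the result is an anchor, and its weight is the one in Lemma~\ref{lem:anchor}(2).
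\end{proof}

\subsection{Operators on blocks}
\label{sec:operators}

In this subsection, $\B$ is queer regular.

\begin{definition}
For a block $X$ and $b<d$, let $E_{bd}X$ be the block containing $e_0t_{bd}$ if $e_0t_{bd}$ is nonzero and not in $X$. Otherwise let $E_{bd}X=0$. Write $E_i=E_{i,i+1}$ and $D(X)=\{i\mid E_iX\neq0\}$.
\end{definition}

This definition takes place near the bottom of $X$. For proofs, the following description at extremal vertices is more convenient.

\begin{proposition}
Let $X$ have shape $\mu$, let $b<d$, and let $x\in X$ be extremal with weight beginning $(\mu_b,\mu_d)$.
\begin{enumerate}
\item We have $E_{bd}X\neq0$ if and only if $e_0x\neq0$. In this case $e_0x\in E_{bd}X$, and the shape of $E_{bd}X$ dominates $\sort(\mu+\e_b-\e_d)$, so it strictly dominates $\mu$.
\item If $\mu_b=0$, then $e_0t_{bd}=0$. Otherwise $e_0t_{bd}$ is nonzero and satisfies the hypothesis of Lemma~\ref{lem:anchor}(4).
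\item If $Y$ also has shape $\mu$ and $E_{bd}X=E_{bd}Y\neq0$, then $X=Y$.
\item If $\mu_d=0$, then $E_{bd}X=0$. If $\mu_b=\mu_d>0$, then $E_{bd}X\neq0$.
\end{enumerate}
\label{prop:E}
\end{proposition}

\begin{proof}
If $\mu_b=0$, then the weights of $x$ and $t_{bd}$ begin with $(0,0)$, so $e_0$ kills both. Suppose $\mu_b>0$. The vertices $x$ and $S_1x$ are the start and end of a $1$-string, and both slide to $t_{bd}$. If $e_0x\neq0$, then $e_0t_{bd}$ lies in the block of $e_0x$ by Lemma~\ref{lem:slide}, and the weight of $e_0x$ gives the bound on the shape. If $e_0x=0$, then $e_0S_1x=e_1S_1x\in X$ by Lemma~\ref{lem:ladder}, so $e_0t_{bd}\in X$. This proves (1) and the nonvanishing in (2). The rest of (2) follows from (Q2) and (Q3), because $t_{bd}$ is an anchor.

In (3), the anchors $t_{bd}$ of $X$ and $Y$ have the same image under $e_0$ by Lemma~\ref{lem:anchor}(4), so they are equal. In (4), the first claim holds because weights are nonnegative. For the second, $x$ is alone in its $1$-string, so $e_0x\neq0$ by Lemma~\ref{lem:ladder}.
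\end{proof}

We record three consequences. First, by Lemma~\ref{lem:slide}, $e_0$ maps each vertex of $X$ to $0$, into $X$, or into some $E_{bd}X$.

Second, if $h$ is the top of $X$, then the weight of $\sigma_ih$ begins with $(\mu_i,\mu_{i+1})$. So $i\in D(X)$ if and only if $e_{\bar\imath}h\neq0$, and then $e_{\bar\imath}h\in E_iX$. Thus $D(X)=\varnothing$ exactly when $h$ is a queer highest weight, and in that case $\mu$ is strict by (4).

Third, let $I=\{i_1<\cdots<i_k\}$ and choose an extremal vertex of $X$ whose weight begins with $(\mu_{i_1},\ldots,\mu_{i_k})$. It is the top of a block $X_I$ of $\B|_k$, all of whose extremal vertices are extremal in $X$. Therefore
\begin{equation}
E_{pq}X_I\neq0\iff E_{i_pi_q}X\neq0,\qquad\text{and in this case}\quad E_{pq}X_I\subseteq E_{i_pi_q}X.
\label{e:restrict}
\end{equation}

\subsection{The axioms}
\label{sec:axioms}

\begin{definition}
For a queer regular crystal $\B$, we define the following axioms.
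\begin{itemize}
\item[(Q4)] For every block $X$ of $\B|_3$, of shape $\mu$:
\begin{itemize}
\item[(a)] if $E_1X=0$ or $E_2X=0$, then $E_{13}X=0$;
\item[(b)] if $E_1X=0$ and $E_2X\neq0$, then $E_2X$ has shape $\mu+\alpha_2$;
\item[(c)] if $E_1X\neq0$ and $E_2X\neq0$, then $E_{13}X=E_2X$ and, unless $\mu_2=\mu_3$, also $E_2E_1X=E_2X$.
\end{itemize}
\item[(Q5)] For every block $X$ of $\B|_4$ with $E_2X=0$ and $E_3X\neq0$:
\begin{itemize}
\item[(a)] $E_2E_1X\neq0$ if and only if $E_2E_1E_2E_3X\neq0$;
\item[(b)] if $E_2E_1X=0$, then $E_3E_1X=E_1E_3X$, and this is nonzero if $E_1X\neq0$;
\item[(c)] if $E_2E_1X\neq0$ and $E_1E_3X=0$, then $E_3E_1X=E_1E_2E_3X$;
\item[(d)] if $E_2E_1X\neq0$ and $E_1E_3X\neq0$, then $E_1E_2E_3E_1X=E_2E_1E_2E_3X$.
\end{itemize}
\end{itemize}
The operators are those of $\B|_3$ in (Q4) and those of $\B|_4$ in (Q5).
\end{definition}

Figure~\ref{fig:octagon} shows an instance of (Q5)(d).

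\begin{figure}[ht]
\[
\begin{array}{ccccccc}
214321&\xrightarrow{\ E_1\ }&114321&\xrightarrow{\ E_3\ }&123211&\xrightarrow{\ E_2\ }&222111\\[1ex]
{\scriptstyle E_3}\big\downarrow&&&&&&\big\downarrow{\scriptstyle E_1}\\[1ex]
323211&\xrightarrow{\ E_2\ }&213211&\xrightarrow{\ E_1\ }&113211&\xrightarrow{\ E_2\ }&122111
\end{array}
\]
\caption{\label{fig:octagon}The eight blocks of $\Q((4,2))$, each represented by its top.}
\end{figure}

To see that these axioms are local, represent each block by its bottom $x$. By Lemma~\ref{lem:explicit} and Lemma~\ref{lem:anchor}(4), each operator in (Q4) and (Q5) is computed by applying at most four even raising operators, then $e_0$, and then even lowering operators until none applies, which takes at most six steps. In (Q4), the condition $\mu_2=\mu_3$ means $e_1x=0$, and the conclusion of (b) means that the bottom of $E_2X$ is $f_1^2e_0x$. So both axioms can be checked from the edges of colors $0,1,2,3$ at the vertices within distance $44$ of $x$, whatever the dimension and the degree.

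\begin{theorem}
For a queer crystal $\B$ of dimension $n\geq2$, the following are equivalent:
\begin{enumerate}
\item $\B$ is normal;
\item $\B$ satisfies axioms {\rm(Q0)--(Q5)};
\item $\B$ satisfies {\rm(Q0)} and $\B|_{\min(n,4)}$ is normal.
\end{enumerate}
\label{thm:main}
\end{theorem}

The proof occupies \S\ref{sec:verify} and \S\ref{sec:local}.

\section{Verification of local axioms}
\label{sec:verify}

We now show that normal queer crystals satisfy (Q4) and (Q5). In \S\ref{sec:stair}, we give a model for $\Q(\gamma)$ in which $e_0$ acts only on a prefix of fixed length. This reduces (Q4) to a computation with eight words in \S\ref{sec:three}, and (Q5) to a table with eight rows in \S\ref{sec:four}.

\subsection{Staircase words}
\label{sec:stair}

Let $\rho=(n-1,\ldots,1,0)$, and let $T_n$ be the block of the word $1\;21\;321\cdots(n-1)\cdots1$. It consists of the column reading words of the semistandard fillings of the staircase rotated by a half turn. The next lemma is a crystal form of the classical identity $P_{\rho+\kappa}=s_\rho s_\kappa$ in $n$ variables \cite[\S III.8]{Mac95}.

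\begin{lemma}
Let the word $u$ be the top of a block $U$ of shape $\kappa$. The concatenations $tv$ with $t\in T_n$ and $v\in U$ form a copy of $\Q(\rho+\kappa)$, on which $e_0(tv)=e_0(t)v$. The tops of its blocks are the words $tu$ with $\eps_i(t)\leq\kappa_i-\kappa_{i+1}$ for all $1\leq i<n$.
\label{lem:stair}
\end{lemma}

\begin{proof}
The top of $T_n$ is a queer highest weight by Proposition~\ref{prop:GHPS}(1). Since $P_\rho=s_\rho$, its queer component is the single block $T_n$. Every word of $T_n$ contains a $1$ or a $2$, so $e_0$ and $f_0$ act on the left factor of $tv$. The concatenations therefore form a normal queer crystal with character $P_{\rho+\kappa}$, which must be $\Q(\rho+\kappa)$. The last statement follows from the pairing rule.
\end{proof}

\subsection{Dimension three}
\label{sec:three}

\begin{proposition}
Every normal queer crystal of dimension $3$ satisfies {\rm(Q4)}. Moreover, if $X$ has shape $\mu$, then $E_1X$ and $E_{13}X$, when nonzero, have shapes $\sort(\mu+\alpha_1)$ and $\mu+\e_1-\e_3$.
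\label{prop:three}
\end{proposition}

\begin{proof}
Consider $\Q(\gamma)$. If $\gamma=(m)$, the character is the sum of the hook Schur polynomials. We may take the tops to be $1^m$, $21^{m-1}$ (for $m\geq2$), and $321^{m-2}$ (for $m\geq3$). All operators kill the first block. The only one that does not kill the second is $E_1$, which takes it to the first. For the third, $E_1X=E_{13}X$ contains $31^{m-1}$, and $E_2X$ contains $e_0(321\,3^{m-3})=311\,3^{m-3}$. Both have shape $(m-1,1)$, so both are the second block. All the claims follow in this case.

Otherwise $\gamma=\rho+\kappa$, and we use Lemma~\ref{lem:stair}. The strings of $T_3$ are
\[
\begin{array}{lllll}
\text{color }1:&121\to221,&131\to132\to232,&231,&331\to332,\\
\text{color }2:&121\to131,&221\to231\to331,&132,&232\to332.
\end{array}
\]
Let $X$ have top $tu$. We claim that each $E_{bd}X$ is zero or contains $t'u$, according to the entry $0$ or $t'$ in Table~\ref{tab:three}. For $E_1$ this is immediate, with $t'=e_0t$.

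\begin{table}[ht]
\[
\begin{array}{c|cccccccc}
t&121&221&131&231&132&232&331&332\\\hline
(\eps_1,\eps_2)&(0,0)&(1,0)&(0,1)&(0,1)&(1,0)&(2,0)&(0,2)&(1,1)\\
E_1&0&121&0&131&0&132&0&331\\
E_2&0&0&121&0&221&221&231&231\\
E_{13}&0&0&0&0&0&221&0&231
\end{array}
\]
\caption{\label{tab:three}The operators on blocks in dimension $3$.}
\end{table}

For the other rows, let $rv$ be any word with $r\in T_3$ and $e_2(rv)=0$. The left factor of $S_2(rv)$ is the end of the $2$-string of $r$. Hence $e_0S_2(rv)\neq0$ if and only if $r\in\{232,332\}$. In that case $e_0S_2(rv)$ has left factor $331$, and it ends its $2$-string by (Q3). The start of that string is $r'v$ for some $r'$ in the $2$-string of $331$. Comparing weights gives
\begin{equation}
S_2e_0S_2(232\,v)=221\,v,\qquad S_2e_0S_2(332\,v)=231\,v.
\label{e:conj}
\end{equation}
Taking $rv=tu$ gives the row for $E_{13}$. For $E_2$, take $rv=S_1(tu)$. Here $r$ is the end of the $1$-string of $t$, and $v$ is the word in the $1$-string of $u$ with $\ph_1(v)=\eps_1(t)$. The $1$-string of $231\,v$ starts at $231\,u$. The $1$-string of $221\,v$ starts at $121\,u$ if $\eps_1(t)=0$, and at $221\,u$ otherwise. With \eqref{e:conj}, this proves the claim.

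By the values of $(\eps_1,\eps_2)$, each word $t'u$ is a top, except for $E_1$ with $t=332$ and $\kappa_2-\kappa_3=1$. In that case $\mu_2=\mu_3$, so $E_1X=E_{13}X$. The proposition can now be read from the table.
\end{proof}

Using \eqref{e:restrict}, we carry this information to higher dimensions. For normal crystals, the following is close to the connectivity axioms of \cite{GHPS20}.

\begin{lemma}
Let $\B$ be queer regular of dimension $n\geq3$ with $\B|_3$ normal, and let $X$ be a block of shape $\mu$.
\begin{enumerate}
\item We have $E_{bd}X\neq0$ if and only if $\{b,\ldots,d-1\}\subseteq D(X)$, and then $E_{bd}X=E_{d-1}X$.
\item Let $n=4$ and $i\in D(X)$, and let $a$ be minimal with $\{a,\ldots,i\}\subseteq D(X)$. Then $E_iX$ has shape $\sort(\mu+\e_a-\e_{i+1})$. No sorting is needed if $\mu_{i+1}>\mu_{i+2}$, where $\mu_5=0$.
\end{enumerate}
\label{lem:shape}
\end{lemma}

\begin{proof}
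Part (1) follows by induction on $d-b$, applying (Q4) to $X_{\{b,d-1,d\}}$.

For (2), put $d=i+1$, so that $E_iX=E_{ad}X$. Let $c<c'$ be the other two indices, let $x\in X$ have weight $(\mu_a,\mu_d,\mu_c,\mu_{c'})$, and put $y=e_0x$. We must show that $y$ is extremal. Let $I=\{a,c,d\}$. In $\B|_3$, the vertex $y$ lies in $E_2X_I$ if $c<a$, in $E_{13}X_I$ if $a<c<d$, and in $E_1X_I$ if $d<c$. In the first case $E_1X_I=0$, by (1) and the minimality of $a$. In all cases, Proposition~\ref{prop:three} shows that $y$ is extremal in $\B|_3$. By the same argument with $c'$, so is $S_3y=e_0S_3x$.

Regard $y$ as a tableau. We have shown that the letters $1,2,3$ form a key both in $y$ and in $S_3y$. Since $\eps_3(y)=\eps_3(x)=0$, every $4$ of $y$ is paired, and $S_3$ changes exactly the unpaired letters $3$. The paired letters $3$ thus lie in the first $\mu_{c'}$ columns. Each of the $\mu_{c'}$ letters $4$ is weakly left of its partner, so these too occupy the first $\mu_{c'}$ columns, and $y$ is a key. Finally, $\mu_{a-1}>\mu_a$ when $a>1$ by Proposition~\ref{prop:E}(4), which gives the last statement.
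\end{proof}

\subsection{Dimension four}
\label{sec:four}

We first treat highest weights whose parts are far apart.

\begin{lemma}
Let $n=4$, and let $\kappa$ be a partition with $\kappa_4>0$ and $\kappa_i-\kappa_{i+1}\geq7$ for $i=1,2,3$. Then $\Q(\rho+\kappa)$ satisfies {\rm(Q5)}.
\label{lem:generic}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:stair} with $u=4^{\kappa_4}3^{\kappa_3}2^{\kappa_2}1^{\kappa_1}$. The set $T_4$ consists of the $64$ words $x=x_1\cdots x_6$ with
\[
x_2>x_3,\qquad x_4>x_5>x_6,\qquad x_1\leq x_2\leq x_4,\qquad x_3\leq x_5 .
\]
Every $xu$ is a top, and we denote its block by $x$.

\emph{Classes and types.} The component of $xu$ for the colors $0,1,2$ is normal of dimension $3$, and the parts of its highest weight differ by at least $4$. So it has all eight blocks of Table~\ref{tab:three}. Their tops have the form $x'u$, where $x'\in T_4$ has its letters $4$ in the same positions as $x$. Thus $T_4$ splits into eight \emph{classes} of eight words. The words in a class are labeled by their \emph{types} $t\in T_3$, on which $E_1$ and $E_2$ act by Table~\ref{tab:three}. The \emph{offset} $(\wt(x)_1,\wt(x)_2,\wt(x)_3)-\wt(t)$ is constant on each class. The words with $E_2x=0$ are those of types $121$, $221$, and $231$. Table~\ref{tab:four} lists them, one class per row, with their images under $E_3$.

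\begin{table}[ht]
\[
\begin{array}{l|l|l|l}
\text{type }121&\text{type }221&\text{type }231&\text{types of images}\\\hline
121321\mapsto0&221321\mapsto0&231321\mapsto0&\\
121421\mapsto121321&221421\mapsto221321&231421\mapsto0&121,\ 221\\
121431\mapsto131321&221431\mapsto231321&231431\mapsto331321&131,\ 231,\ 331\\
141421\mapsto131421&241421\mapsto231421&241431\mapsto331421&131,\ 231,\ 331\\
121432\mapsto132321&221432\mapsto232321&231432\mapsto332321&132,\ 232,\ 332\\
142421\mapsto132421&242421\mapsto232421&241432\mapsto332421&132,\ 232,\ 332\\
142431\mapsto132431&242431\mapsto232431&243431\mapsto332431&132,\ 232,\ 332\\
441421\mapsto341421&442421\mapsto342421&442431\mapsto342431&132,\ 232,\ 332
\end{array}
\]
\caption{\label{tab:four}The operator $E_3$ on the blocks with $E_2x=0$. The images in each row lie in one class.}
\end{table}

We justify the classes and types in the table. If $x$ has at most one $4$, then its type is $x_1x_2x_3$ and its class is given by $x_4x_5x_6$, by Lemma~\ref{lem:stair} in dimension $3$. The words with three letters $4$ form one class, and deleting these letters leaves the type. The words with two letters $4$ form three classes, and for them we use Proposition~\ref{prop:GHPS}(1).
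\begin{itemize}
\item The words $141421$, $142421$, $142431$ have $1,2\notin D$. So they have type $121$, and the three classes have offsets $\e_1,\e_2,\e_3$. Their images under $f_0$ have type $221$.
\item The words $241431$, $241432$, $243431$ have $1\in D$ and $2\notin D$, and they are not among those images. So they have type $231$ and offsets $\e_1,\e_2,\e_3$.
\item The words $342421$ and $342431$ have $1,2\in D$. By their weights, they have types $232$ and $332$ and offset $\e_1$. Hence $341421=e_0(342421)$ has type $132$ in the same class.
\end{itemize}

\emph{The arrows.} For each image $y$ in the table, the initial $3$-sequence of $yu$ ends in $y$ and the initial $4$-sequence ends in $u$. So Proposition~\ref{prop:GHPS}(2) applies, and it gives $f_{\bar3}(yu)=xu$ for each arrow $x\mapsto y$. For instance, for $y=332421$ we have $(q_3,q_2,q_1)=(1,3,6)$ and $(r_3,r_2,r_1)=(2,5,6)$, so $x=241432$. The four words sent to $0$ occur among the images, so we have just seen that $e_{\bar3}$ kills their tops.

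\emph{The relations.} Let $X$ be a block with $E_2X=0$ and $E_3X\neq0$. By Table~\ref{tab:three}, $E_2E_1X\neq0$ exactly when $X$ has type $231$, and $E_2E_1E_2$ is nonzero exactly on the types $331$ and $332$. So Table~\ref{tab:four} gives (a). Its first two columns give (b).

Now let $X$ have type $231$, and put $Z=E_1X$, which has type $131$. Since $2\notin D(X)$, the first $2$ in the top of $X$ precedes every $3$. Changing it to $1$ does not affect the initial $3$- and $4$-sequences, so $D(Z)=\{2,3\}$. Let $Y=Z_{\{2,3,4\}}$. Then $E_2E_1Y=E_2Y$ by (Q4)(c). The shapes given by Proposition~\ref{prop:three} and Lemma~\ref{lem:shape}(2) show that $E_1Y=(E_2Z)_{\{2,3,4\}}$. By \eqref{e:restrict},
\[
E_3E_1X=E_3Z=E_3E_2Z .
\]
Since $E_2Z$ has type $121$, this says that $E_3E_1X$ is the first image in the row of $X$. If $E_1E_3X=0$, then $E_3X$ and $E_3E_1X$ have types $331$ and $131$ in one class, and (c) follows from Table~\ref{tab:three}. Otherwise they have types $332$ and $132$ in one class, and both sides of (d) equal the word of type $121$ in that class.
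\end{proof}

\begin{proposition}
Every normal queer crystal of dimension $4$ satisfies {\rm(Q5)}.
\label{prop:four}
\end{proposition}

\begin{proof}
Work with words. Let $\theta=(40,30,20,10)$, and let $H$ be the block of shape $\theta$ in a copy of $\Q(\theta)$. For a block $Y$ of shape $\mu$, let $\widehat Y$ be the unique block of shape $\mu+\theta$ in the set of concatenations $YH$, and put $\widehat0=0$. The extremal words of $\widehat Y$ are concatenations of corresponding extremal words of $Y$ and $H$.

Suppose $\mu_i>0$. Then $e_0$ acts on the left factor of the extremal word that computes $E_i\widehat Y$. So $E_iY$ and $E_i\widehat Y$ vanish together, and otherwise $E_i\widehat Y\subseteq(E_iY)H$. The same holds for all smaller indices. Comparing shapes by Lemma~\ref{lem:shape}(2), we obtain
\begin{equation}
E_i\widehat Y=\widehat{E_iY}\qquad\text{whenever }\mu_{i+1}>\mu_{i+2}.
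\label{e:pad}
\end{equation}

Let $X$ have shape $\nu$, with $E_2X=0$ and $E_3X\neq0$. Then $\nu_2>\nu_3\geq\nu_4>0$ by Proposition~\ref{prop:E}(4). We check that (Q5) for $\widehat X$ implies (Q5) for $X$.
\begin{itemize}
\item Equation \eqref{e:pad} applies in forming $E_1X$, $E_3X$, and $E_3E_1X$.
\item It applies to $E_2$ on $E_3X$ and $E_3E_1X$, whose third parts are at least $\nu_3$ and whose fourth parts are $\nu_4-1$. The results have second part larger than third part, so it applies to $E_1$ on them. It also applies to $E_2$ on $E_1E_2E_3X$, whose last two parts are $\nu_3$ and $\nu_4-1$.
\item For $E_2E_1X$ only the vanishing matters, and the second part of $E_1X$ is positive.
\item For $E_1E_3X$ only the vanishing matters, except in (b) with $E_1X\neq0$. There $E_2E_1X=0$ forces $\nu_2-1>\nu_3$. So \eqref{e:pad} applies to $E_1$ on $E_3X$, which has shape $\nu+\alpha_3$.
\end{itemize}

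Every word of $\Q(\theta)$ contains all four letters, so the same is true in the queer component of $\widehat X$. This component is therefore some $\Q(\rho+\kappa)$. By Lemma~\ref{lem:stair}, $\nu+\theta=\wt(x)+\kappa$ for some $x\in T_4$. The entries of $\wt(x)$ lie between $0$ and $3$, so Lemma~\ref{lem:generic} applies.
\end{proof}

\section{Local characterization for queer crystals}
\label{sec:local}

It remains to show that the axioms imply normality. In \S\ref{sec:extend}, we give a method for building an isomorphism one shape at a time. In \S\ref{sec:proof}, we apply it to prove Theorem~\ref{thm:main}. In \S\ref{sec:sharp}, we show that the color $3$ and the octagon are both needed.

\subsection{Extending isomorphisms}
\label{sec:extend}

Order partitions lexicographically, which refines dominance. For $\B$ queer regular, let $\B_{>\nu}$ be the union of the blocks of shape greater than $\nu$. It is closed under $e_0$ and under $e_i,f_i$ for $i\geq1$.

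\begin{definition}
Let $\B,\B'$ be queer regular. A \emph{matching above $\nu$} is a weight-preserving bijection $\psi:\B_{>\nu}\to\B'_{>\nu}$ that commutes with $e_0$ and with $e_i,f_i$ for $i\geq1$. Given $\psi$, blocks $X\subseteq\B$ and $X'\subseteq\B'$ of shape $\nu$ \emph{agree at $bd$} if $\psi(E_{bd}X)=E_{bd}X'$, where $\psi(0)=0$.
\end{definition}

A matching commutes with every $E_{bd}$. In the next two lemmas we fix $\psi$, $X$, and $X'$, and we extend $\psi$ to $X$ by the unique isomorphism of blocks $X\to X'$.

\begin{lemma}
If $X$ and $X'$ agree at $bd$, then $\psi(e_0t)=e_0\psi(t)$ for every $t\in X$ that slides to $t_{bd}$.
\label{lem:rigid}
\end{lemma}

\begin{proof}
For $t=t_{bd}$, Proposition~\ref{prop:E}(2) shows that either both sides vanish, or they lie in the same block, have the same weight, and satisfy the hypothesis of Lemma~\ref{lem:anchor}(4). So they are equal. The general case follows from Lemma~\ref{lem:slide} by induction on the number of slides.
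\end{proof}

The next lemma explains why dimension four suffices.

\begin{lemma}
Let $k\leq n$, and suppose $\B|_k$ and $\B'|_k$ are normal. If $X$ and $X'$ agree at $bd$ and $E_{bd}X\neq0$, then they agree at every $pq$ with $|\{b,d,p,q\}|\leq k$.
\label{lem:transfer}
\end{lemma}

\begin{proof}
Choose a set $I\supseteq\{b,d,p,q\}$ of size $k$. Let $x,y\in X_I$ be extremal with weights beginning $(\nu_b,\nu_d)$ and $(\nu_p,\nu_q)$. Let $C$ and $C'$ be the connected components of $x$ in $\B|_k$ and of $\psi(x)$ in $\B'|_k$, and let $h$ be the queer highest weight of $C$. By its uniqueness, for each $z\in C$ there is a product $g_z$ of operators $e_0$ and $e_i,f_i$ with $1\leq i<k$ such that $g_zz=h$.

Put $s=e_0x\in\B_{>\nu}$. Then $h=g_ss\in\B_{>\nu}$. By Lemma~\ref{lem:rigid}, $\psi(s)=e_0\psi(x)\in C'$. So $\psi(h)$ lies in $C'$, and it is a queer highest weight there. By Theorem~\ref{thm:GJKKK}, there is an isomorphism $\Theta:C\to C'$ with $\Theta(h)=\psi(h)$. For $z\in C\cap\B_{>\nu}$ we have $g_z\psi(z)=\psi(h)=g_z\Theta(z)$. Crystal operators are injective where nonzero, so $\psi(z)=\Theta(z)$.

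In particular $\Theta(x)=f_0\Theta(s)=\psi(x)$, and hence $\Theta=\psi$ on $X_I$. Since $e_0y$ is zero or lies in $C\cap\B_{>\nu}$, we conclude that $\psi(e_0y)=\Theta(e_0y)=e_0\psi(y)$. Now apply Proposition~\ref{prop:E}(1).
\end{proof}

Let $m(X)=\max D(X)$, with $m(X)=0$ if $D(X)$ is empty.

\begin{proposition}
Let $\B$ be queer regular. Suppose the following holds for every normal $\B'$, every matching $\psi$ above a partition $\nu$, and all blocks $X\subseteq\B$ and $X'\subseteq\B'$ of shape $\nu$.
\begin{itemize}
\item[$(*)$] If $m(X)=m(X')=i$, and either $i=0$ or $\psi(E_iX)=E_iX'$, then $X$ and $X'$ agree at every $bd$.
\end{itemize}
Then $\B$ is normal.
\label{prop:criterion}
\end{proposition}

\begin{proof}
The blocks with $m(X)=0$ have strict shapes. Let $\B'$ be the disjoint union of the corresponding crystals $\Q(\gamma)$, one for each such block. Then $\B$ and $\B'$ have equally many blocks of each shape with $m=0$. We construct an isomorphism by descending through the finitely many shapes that occur, starting from the empty matching. Given a matching $\psi$ above $\nu$, it suffices by Lemma~\ref{lem:rigid} to find a bijection between the blocks of shape $\nu$ under which corresponding blocks agree at every $bd$.

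Let $X\subseteq\B$ have shape $\nu$ and $i\in D(X)$. Let $x\in X$ be extremal with weight beginning $(\nu_i,\nu_{i+1})$, and put $s=e_0x$. Since $e_0s=0$, we have $e_0\psi(s)=0$, so $x'=f_0\psi(s)$ is nonzero by (Q1). It is not in $\B'_{>\nu}$, for otherwise $e_0\psi^{-1}(x')=s$ would put $x$ in $\B_{>\nu}$. But $\sort(\wt(x'))=\nu$. So the block $X'$ of $x'$ has shape exactly $\nu$, and $E_iX'=\psi(E_iX)$. By Proposition~\ref{prop:E}(3), these two properties determine $X'$, which we denote by $\beta_i(X)$. By symmetry, $\beta_i$ is a bijection between the blocks of shape $\nu$ with $i\in D$ in $\B$ and in $\B'$.

We claim that $\beta_i$ restricts to a bijection between the blocks with $m=i$. Assume this for all $j>i$. If $m(X)=j>i$, then $X$ and $\beta_j(X)$ agree everywhere by $(*)$. So $i\in D(X)$ if and only if $i\in D(\beta_j(X))$, and in that case $\beta_i(X)=\beta_j(X)$. Thus $\beta_i$ restricts to a bijection between the blocks with $i\in D$ and $m>i$, and the claim follows by taking complements.

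Now use $\beta_i$ on the blocks with $m=i\geq1$, and any bijection on those with $m=0$. By $(*)$, corresponding blocks agree at every $bd$.
\end{proof}

\subsection{Sufficiency of the axioms}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (3). Axioms (Q1)--(Q5) involve only the colors $0,1,2,3$, so (3) implies (2) by \S\ref{sec:regular} and Propositions~\ref{prop:three} and~\ref{prop:four}.

Assume (2). The axioms pass to restrictions, so by induction on $n$ we may assume that $\B|_k$ is normal for $k<n$. We verify $(*)$, noting that the normal crystal $\B'$ also satisfies the axioms. For $n=2$ there is nothing to check.

\emph{Case $n=3$}: If $i\leq1$, then $E_2$ and $E_{13}$ kill both blocks, by (Q4)(a). Let $i=2$. If $E_1X=0$, then $E_2X$ has first part $\nu_1$ by (Q4)(b). If $E_1X\neq0$, then $E_2X=E_{13}X$ has first part greater than $\nu_1$ by Proposition~\ref{prop:E}(1). The same holds for $X'$, so $E_1X$ and $E_1X'$ vanish together. If they vanish, then so do $E_{13}X$ and $E_{13}X'$. If not, then $X$ and $X'$ agree at $13$ by (Q4)(c). When $\nu_2=\nu_3$, this is the same as agreeing at $12$. When $\nu_2>\nu_3$, the blocks $\psi(E_1X)$ and $E_1X'$ have the same nonzero image under $E_2$ by (Q4)(c). By Proposition~\ref{prop:E}(3), it remains to see that they have the same shape.

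By Proposition~\ref{prop:three}, $E_1X'$ has shape $\nu+\alpha_1$ and $E_2X'$ has shape $\nu+\alpha_1+\alpha_2$. By Proposition~\ref{prop:E}(1), the shape of $\psi(E_1X)$ dominates the first of these and is strictly dominated by the second. So it equals $\nu+\alpha_1$.

\emph{Case $n=4$}: If $i\leq2$, then Lemma~\ref{lem:shape}(1) shows that $E_{bd}$ kills both blocks for $d>i+1$. Lemma~\ref{lem:transfer} with $k=3$ handles any remaining pairs. Let $i=3$. The same lemma shows that $X$ and $X'$ agree at every pair other than $12$. If $E_2X\neq0$, a second application, starting from $23$, gives agreement at $12$.

So suppose $E_2X=0$, and hence $E_2X'=0$. Then $\nu_2>\nu_3\geq\nu_4>0$. Put
\[
W=\psi(E_3X)=E_3X',\qquad Z=\psi(E_1X),\qquad Z'=E_1X'.
\]
We must show $Z=Z'$. Each of them is zero or has shape $\nu+\alpha_1$, by Lemma~\ref{lem:shape}(2). By (Q5)(a), the block $W$ determines which of (b), (c), (d) applies, so the same one applies to $X$ and $X'$.

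In (b), if $E_1W=0$ then $Z=Z'=0$, and otherwise $E_3Z=E_3Z'=E_1W\neq0$. In (c), we have $E_3Z=E_3Z'=E_1E_2W\neq0$. In both cases Proposition~\ref{prop:E}(3) gives $Z=Z'$.

In (d), we have
\[
E_1E_2E_3Z=E_1E_2E_3Z'=E_2E_1E_2W\neq0 .
\]
By its weight, the top of $E_1X$ is the image under $e_0$ of the top of $X$, so $e_0$ kills it. Hence $D(Z)=\{2,3\}$. By Lemma~\ref{lem:shape}(2), the blocks $E_3Z$, $E_2E_3Z$, and $E_1E_2E_3Z$ have shapes
\[
\lambda=\nu+\e_1-\e_4,\qquad\lambda+\e_a-\e_3,\qquad\lambda+\e_a-\e_3+\alpha_1
\]
for some $a\in\{1,2\}$. No sorting is needed because $\lambda_3>\lambda_4$ and $\lambda_2>\lambda_3-1$. The same holds for $Z'$, with the same $a$ since the last blocks are equal. Three applications of Proposition~\ref{prop:E}(3) now give $Z=Z'$.

\emph{Case $n\geq5$}: If $i=0$, then every $E_{bd}$ kills both blocks by Lemma~\ref{lem:shape}(1). Otherwise $(*)$ follows from Lemma~\ref{lem:transfer} with $k=4$.
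\end{proof}

Taking characters gives a local test for Schur $P$-positivity.

\begin{corollary}
If a queer crystal $\B$ satisfies {\rm(Q0)--(Q5)}, then
\[
\sum_{b\in\B}x_1^{\wt(b)_1}\cdots x_n^{\wt(b)_n}=\sum_\gamma c_\gamma P_\gamma(x_1,\ldots,x_n),
\]
where $c_\gamma$ is the number of blocks $X$ of shape $\gamma$ with $D(X)=\varnothing$.
\end{corollary}

\subsection{Sharpness}
\label{sec:sharp}

Since $f_0$ commutes with $f_3$, one might hope to dispense with the color $3$, or at least with a relation as long as (Q5)(d). Neither is possible.

\begin{theorem}
For every $n\geq4$, there is a queer regular crystal $\widetilde\Q$ of dimension $n$ that is not normal, although $\widetilde\Q|_3$ is normal. It is a weight-preserving double cover of $\Q((4,2))$ in which every closed walk with at most seven $0$-edges lifts to a closed walk.
\label{thm:sharp}
\end{theorem}

\begin{proof}
We first check Figure~\ref{fig:octagon}. The arrows $E_1$ are given by $e_0$. Proposition~\ref{prop:GHPS}(2) gives
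\[
f_{\bar3}(323211)=214321,\qquad f_{\bar2}(222111)=123211,\qquad f_{\bar2}(122111)=113211 .
\]
On the block of $323211$, of shape $(2,2,2)$, we have $E_2=E_1$, and $e_2e_0(323211)=213211$. On the block of $114321$, of shape $(3,1,1,1)$, we have $E_3=E_2$, and $e_1e_3e_2^3e_0S_2S_1(114321)=123211$. By Proposition~\ref{prop:GHPS}(1), no other $E_i$ is nonzero on these eight blocks. In particular, $122111$ is a queer highest weight. Since
\[
P_{(4,2)}=s_{(4,2)}+s_{(4,1,1)}+s_{(3,3)}+2s_{(3,2,1)}+s_{(3,1,1,1)}+s_{(2,2,2)}+s_{(2,2,1,1)},
\]
the eight blocks make up all of $\Q=\Q((4,2))$. By Lemma~\ref{lem:shape}(1), two distinct blocks are joined by a $0$-edge exactly when they are adjacent in the octagon.

Let $\widetilde\Q=\Q\times\mathbb Z/2\mathbb Z$. The $0$-edges between the blocks of $214321$ and $114321$ change the second coordinate, and all other edges preserve it. A closed walk in $\Q$ that crosses this side of the octagon an odd number of times must cross all eight sides. So closed walks with at most seven $0$-edges lift to closed walks.

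The definition of a queer crystal and axioms (Q0)--(Q4) concern only weights, string lengths, the existence of edges, and whether walks with at most three $0$-edges are closed. They therefore hold in $\widetilde\Q$, and $\widetilde\Q|_3$ is normal by Theorem~\ref{thm:main}. A walk around the octagon changes the second coordinate, so $\widetilde\Q$ is connected. It has two queer highest weights, so it is not normal.
\end{proof}

\end{document}
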